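\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}

\title{Small data solutions of the Vlasov-Poisson system outside an obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the long time behaviour of small solutions of the three dimensional Vlasov-Poisson system outside a smooth compact obstacle. The obstacle has arbitrary shape if it absorbs the particles and is star-shaped if it reflects them. For data which are only bounded and polynomially decaying, we prove global existence, pointwise decay and modified scattering, both for conducting and for insulating obstacles. This answers a question of Huang, Pausader and Suzuki on the exterior of convex bodies, and, outside star-shaped obstacles, their question on reflecting insulating walls.

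For a grounded conductor, the decay rates known in the whole space and in convex domains are false. The field decays exactly like $t^{-1}$ instead of $t^{-2}$, and the optimal rate for the density of a reflected plasma is $t^{-3/2}$ instead of $t^{-3}$. The main tool is an estimate for velocity averages which uses no derivative of the distribution function and allows the field to trap particles.
\end{abstract}

\tableofcontents

\section{Introduction}

The stability of the vacuum for a kinetic equation usually rests on two facts.
\begin{enumerate}
\item The quantity $x-tv$ is almost conserved, so the particles found at a given point at time $t$ have almost the same velocity.
\item The logarithmic drift of $x-tv$ caused by the field is regular, so it does not destroy the resulting $t^{-3}$ decay of the density.
\end{enumerate}
Both facts are in doubt outside an obstacle. A reflection changes $x-tv$ by an amount of order $t|v|$. Grazing trajectories create discontinuities, so the regularity of the distribution function is not propagated. Finally, a grounded conductor acquires an induced charge, which attracts the slow particles and can hold them for a long time.

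Let $K\subset\R^3$ be the closure of a bounded open set with smooth boundary, containing the origin in its interior and such that $\Omega=\R^3\setminus K$ is connected. Let $\nu$ be the unit normal pointing into $\Omega$. For $t\ge1$, $x\in\Omega$ and $v\in\R^3$, we consider
\begin{eqnarray}
\partial_tf+v\cdot\nabla_xf-\mu\nabla\phi\cdot\nabla_vf&=&0,\qquad f(t=1)=f_0,\label{vp1}\\
-\Delta\phi&=&\rho:=\int_{\R^3}f\,dv,\qquad \phi\to0\ \text{ as }|x|\to\infty,\label{vp2}
\end{eqnarray}
where $\mu=1$ for a plasma and $\mu=-1$ in the attractive case. The initial time is $1$ only for convenience. For $x\in\partial\Omega$ and $v\cdot\nu>0$, we impose
\begin{equation}\label{vp3}
f(t,x,v)=a\,f\big(t,x,v-2(v\cdot\nu)\nu\big),
\end{equation}
with a constant $a\in[0,1]$. Thus $a=0$ is absorption and $a=1$ is specular reflection. On $\partial\Omega$, the potential satisfies one of the conditions
\begin{equation}\label{vp4}
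\text{(D)}\quad\phi=0\quad\text{(conductor)},\qquad\qquad\text{(N)}\quad\partial_\nu\phi=0\quad\text{(insulator)}.
\end{equation}
We assume throughout that
\begin{equation}\label{geo}
\text{either}\quad a=0,\qquad\text{or}\quad x\cdot\nu\ge0\ \text{ on }\partial\Omega\quad\text{($K$ is star-shaped)}.
\end{equation}

Here is a short form of our results. Solutions are defined in Section \ref{se:char} and the full statements are in Section \ref{se:main}.

\begin{theorem}\label{th:intro}
There is $\epsilon_0>0$, depending only on $K$, such that if $f_0$ is measurable and
\begin{equation}\label{data}
0\le f_0(x,v)\le\epsilon\,(1+|x|+|v|)^{-7},\qquad\epsilon\le\epsilon_0,
\end{equation}
then \eqref{vp1}-\eqref{vp4} has a global solution, and every global solution has the following properties.
\begin{enumerate}
\item \emph{Decay.} We have $\|\rho(t)\|_{L^\infty}\lesssim\epsilon t^{-3/2}$ and $\|\nabla\phi(t)\|_{L^\infty}\lesssim\epsilon t^{-1}$. The rates improve to $t^{-3}$ and $t^{-2}$ in every region $|x|\ge ct$.
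\item \emph{Modified scattering.} For an explicit field $F_\infty$, the function $f(t,x+tv-\log t\,F_\infty(v),v)$ converges in $L^p$ for all $1\le p<\infty$.
\item \emph{Conductors.} In case (D), $t\nabla\phi(t)$ converges uniformly. The limit is non-zero unless all the mass is eventually absorbed.
\item \emph{Insulators.} In case (N), $\|\nabla\phi(t)\|_{L^\infty}\lesssim\epsilon t^{-2}$ and $\|\rho(t)\|_{L^\infty}\lesssim\epsilon t^{-3}\log^3(2+t)$.
\item \emph{Lower bounds.} Consider a plasma in case (D). If $f_0$ is continuous and positive on $\overline\Omega\times\R^3$, then $t^{5/2}\|\rho(t)\|_{L^\infty}$ does not tend to zero. If $a=1$, the rate $t^{-3/2}$ is attained by arbitrarily small smooth compactly supported data.
\end{enumerate}
\end{theorem}

\begin{remark}
The slow rates have a simple origin. The expanding cloud creates a potential of size $1/t$ at the obstacle, so a grounded obstacle carries an opposite charge of size $1/t$. This charge binds the particles with $|v|^2\lesssim1/(t|x|)$. These velocities fill a ball of volume $(t|x|)^{-3/2}$.
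\end{remark}

\begin{remark}
Three points are left open. We do not prove uniqueness, which is why the results are stated for every solution. For an absorbing conductor, we find the exact decay rate of the field, but we only place the optimal rate for the density between $t^{-5/2}$ and $t^{-3/2}$. For an insulator, we do not know whether the logarithm in the density estimate is needed.
\end{remark}

\subsection*{Previous work and discussion}
In the whole space, the rates $t^{-3}$ and $t^{-2}$ for small data are due to Bardos and Degond \cite{bd}. Modified scattering was proved in \cite{ck,ipww}, and the scattering map was studied in \cite{fopw,big}. In domains with boundary, global classical solutions have been constructed in half-spaces and bounded convex domains \cite{guo,hv,ci}, and the Lagrangian structure of weak solutions with specular reflection is described in \cite{fr}. Dispersion in a half-space was obtained in \cite{chh}.

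The closest work to ours is that of Huang, Pausader and Suzuki \cite{hps}. They consider a plasma inside a class of unbounded convex domains, with $a=0$ and condition (D), and prove $t^{-2}$ decay of the field and modified scattering for small $C^1$ data. In \cite[Section 1.4]{hps}, they list as open problems the exterior of a smooth convex body (Problem 3) and specular reflection at an insulating wall (Problem 6). Theorem \ref{th:intro} treats the first for all smooth obstacles, and the second outside star-shaped obstacles. We know of no earlier pointwise decay or scattering result for the Vlasov-Poisson system in an exterior domain.

The induced charge makes our problem related to the stability of a point charge, which was proved in \cite{pwy} for a repulsive charge and in \cite{kw} for a class of radial perturbations of an attractive mass. Those works use the integrability of the Kepler problem. Here the motion near the obstacle is not integrable, and bound orbits cannot be excluded by an assumption on the support of the data.

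We use several known ideas. The inversion $(t,x)\mapsto(1/t,x/t)$ was applied to the Vlasov-Poisson system in \cite{fopw}. The weight $|x-tv|^2$ appears in \cite{ir,per}, and the use of star-shapedness to give a sign to boundary terms goes back to Morawetz \cite{mor}. As in \cite{ipww}, we identify the asymptotic field by first proving that a rescaled density converges. The new ingredient is Proposition \ref{pr:main}, which bounds the measure of the set of velocities present at a point. We show that an unusually fast particle must have been aimed at a very small ball around the obstacle, and we count these particles without following them inside that ball.

\subsection*{Outline of the paper}
Section \ref{se:pre} contains the definition of solutions and the variables in which we work. The linear estimate for velocity averages is proved in Section \ref{se:lin}. We state the main results in Section \ref{se:small}. The last three sections prove, in turn, existence and decay, modified scattering, and the lower bounds.

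\section{Preliminaries}\label{se:pre}

We fix $R\ge1$ with $B(0,1/R)\subset K\subset B(0,R)$, all balls being open. Unless otherwise stated, the constants in $\lesssim$ depend only on $K$. We write $A\approx B$ if $A\lesssim B\lesssim A$. The functions $f$ and $\rho$ are extended by zero to $x\in K$.

\subsection{The potential}
For $\rho\in L^1\cap L^\infty(\Omega)$, the solution of \eqref{vp2}, \eqref{vp4} is
$$\phi=U+\psi,\qquad U=\frac1{4\pi|x|}*\rho,$$
where $\psi$ is harmonic in $\Omega$, vanishes at infinity and corrects the boundary values of $U$. We use two classical facts. First, by the Schauder estimates (see for instance \cite{gt}), any harmonic function $\psi$ in $\Omega$ vanishing at infinity satisfies
\begin{equation}\label{schauder}
\sup_\Omega|x|^2|\nabla\psi|\lesssim\min\left(\|\psi\|_{C^{1,1/2}(\partial\Omega)},\ \|\partial_\nu\psi\|_{C^{1/2}(\partial\Omega)}\right).
\end{equation}
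Second, $\nabla\phi$ is bounded and log-Lipschitz on $\overline\Omega$, with constants controlled by $\|\rho\|_{L^1\cap L^\infty}$. This follows from the $W^{2,p}$ estimates with constant $O(p)$, as in \cite{yud}.

We denote by $h$ the harmonic function in $\Omega$ equal to $1$ on $\partial\Omega$ and to $0$ at infinity. It satisfies $0<h<1$ in $\Omega$, and for some $c_K>0$,
\begin{equation}\label{cap}
h\approx|x|^{-1},\qquad\nabla h=-c_K\frac{x}{|x|^3}+O(|x|^{-3}).
\end{equation}

\subsection{Characteristics and solutions}\label{se:char}
Let $E(t,x)$ be a measurable force field which is bounded and log-Lipschitz in $x\in\overline\Omega$, locally uniformly in $t$. A \emph{regular characteristic} on a compact time interval is a solution of $\dot x=v$, $\dot v=E(t,x)$ which stays in $\Omega$ except at finitely many times, where it meets $\partial\Omega$ transversally and is specularly reflected. The next lemma is classical for billiards, see \cite{cip}. We include a proof for our class of fields.

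\begin{lemma}\label{le:flow}
Let $t_0,t_1$ be two times. Almost every point of $\Omega\times\R^3$ is the value at $t_0$ of a unique regular characteristic defined up to $t_1$ and ending in $\Omega\times\R^3$. The resulting flow map $\Phi$ preserves Lebesgue measure.

If fields $E_k$ satisfy the same bounds as $E$, and $\int_IE_k(t,x)dt\to\int_IE(t,x)dt$ for all $x$ and all bounded intervals $I$, then their flow maps converge to $\Phi$ almost everywhere.
\end{lemma}

\begin{proof}
Extend the fields to $\R^3$ by reflection across $\partial\Omega$ and a cut-off. The differential equation is uniquely solvable by Osgood's criterion. By the Arzel\`a-Ascoli theorem, its solutions depend continuously on the data and on the field, for the above notion of convergence. A transversal crossing is stable under such perturbations. Hence the same continuity holds near any regular characteristic with endpoints in $\Omega$, and $\Phi$ is a homeomorphism between two open subsets of $\Omega\times\R^3$.

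For smooth $E$, the map $\Phi$ preserves measure by Liouville's theorem, since reflection preserves the flux measure $|v\cdot\nu|\,dv\,dS\,dt$. For general $E$, mollification and Fatou's lemma show that $\Phi$ and $\Phi^{-1}$ both push Lebesgue measure to a measure no larger than Lebesgue measure. Thus they preserve it.

It remains to see that the domain of $\Phi$ has full measure. Let $t_0<t_1$, the other case being identical, and restrict the starting points to a compact subset of $\Omega\times\R^3$. Let $d$ be smooth, positive in $\Omega$, and equal to $\mathrm{dist}(\cdot,K)$ near $\partial\Omega$. Let $S$ be the set of starting points whose characteristic ceases to be regular at a time $\tau\le t_1$, by a tangency or by an accumulation of reflections. Along it, $d(x)$ and $|v\cdot\nabla d(x)|$ are uniformly Lipschitz. Both tend to $0$ at $\tau$, because the second vanishes between any two reflections. Hence during $(\tau-\delta,\tau)$ the characteristic lies in a fixed set of measure $O(\delta^2)$. Integrating in time and using the conservation of measure, we get $\delta|S|=O(\delta^2)$, so $|S|=0$. Likewise, the characteristics ending on $\partial\Omega$ spend the fixed interval $(t_1-\delta,t_1)$ in a set of measure $O(\delta)$, so they are negligible.
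\end{proof}

Given $E$, we define the solution of the linear transport problem by
\begin{equation}\label{rep}
f(t,x,v)=a^Nf_0\big(x(1),v(1)\big),
\end{equation}
where we follow the regular characteristic through $(t,x,v)$, $N$ is its number of reflections and $0^0=1$. By Lemma \ref{le:flow}, $f_0\mapsto f(t)$ is a contraction of $L^1$. Approximating $f_0$ by continuous compactly supported functions, we see that $f(t)\in L^1$ depends continuously on $t$ and on $E$.

\begin{definition}
A solution of \eqref{vp1}-\eqref{vp4} on $[1,T)$ is a function $f$ with $\rho\in L^\infty_{loc}([1,T);L^1\cap L^\infty)$ which satisfies \eqref{rep} for $E=-\mu\nabla\phi$.
\end{definition}

Such a function solves \eqref{vp1} in the sense of distributions. Any classical solution with $\rho$ in this class is a solution in the above sense.

\subsection{The inverted variables}
We set
$$s=\frac1t\in(0,1],\qquad q=\frac xt,\qquad z=x-tv,$$
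so that $dq\,dz=dx\,dv$ and $v=q-sz$. Increasing $s$ means going back towards the initial data. A prime denotes $d/ds$. The obstacle becomes $sK$, and
\begin{equation}\label{obst}
B(0,s/R)\subset sK\subset B(0,Rs).
\end{equation}
Between reflections, the characteristics solve
$$q'=z,\qquad z'=G(s,q):=t^3E(t,tq).$$
The rescaled density is
$$n(s,q):=t^3\rho(t,tq)=\int f\,dz.$$
When $E=-\mu\nabla\phi$, the decomposition $\phi=U+\psi$ gives
\begin{equation}\label{split}
G=\frac Fs+H,\qquad F=\frac\mu{4\pi}\frac q{|q|^3}*n,\qquad H(s,q)=-\mu t^3\nabla\psi(t,tq).
\end{equation}

We call a characteristic \emph{admissible} if it is regular on an interval $[s_0,1]$ and, in the case $a=0$, has no reflection. Only these characteristics contribute to \eqref{rep}.

\begin{lemma}\label{le:jump}
Along an admissible characteristic, the jumps of $|z|$ and of $q\cdot z$ are non-negative in the direction of increasing $s$.
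\end{lemma}

\begin{proof}
If there is a reflection, then $x\cdot\nu\ge0$ by \eqref{geo}. In the direction of increasing $t$, the reflection preserves $x$ and $|v|$ and increases $x\cdot v$ by $2|v\cdot\nu|\,x\cdot\nu$. It suffices to note that $|z|^2=|x|^2-2t\,x\cdot v+t^2|v|^2$ and $q\cdot z=|x|^2/t-x\cdot v$.
\end{proof}

\section{Decay of velocity averages for the linear problem}\label{se:lin}

In this section, $E$ is any field as in Section \ref{se:char} such that, for $s_0\le s\le1$, we can write $G=F/s+H$ with
\begin{equation}\label{hyp}
|H|\le\frac\eta{|q|^2},\qquad|F|\le\frac\eta{|q|^{1/2}},\qquad|F(s,q)-F(s,\tilde q)|\le\eta\,\frac{|q-\tilde q|^{1/2}}{\min(|q|,|\tilde q|)}.
\end{equation}
Here $\eta$ is a small absolute constant, fixed for the rest of the paper. We assume no sign for $H$ and no quantitative bound on its variation.

For $\Lambda\ge1$ and $q_0\in s_0\Omega$, let $\Sigma_\Lambda(s_0,q_0)$ be the set of $z_0\in\R^3$ such that the characteristic through $(s_0,q_0,z_0)$ is admissible and satisfies $|q(1)|\le\Lambda$ and $|z(1)|\le\Lambda$.

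\begin{proposition}\label{pr:main}
Under \eqref{hyp}, we have
\begin{equation}\label{vol}
|\Sigma_\Lambda(s_0,q_0)|\lesssim\Lambda^3+|q_0|^{-3/2}.
\end{equation}
Moreover, if $z_0\in\Sigma_\Lambda(s_0,q_0)$, then
\begin{equation}\label{supp}
|q_0|\lesssim\Lambda,\qquad|z_0|\lesssim\Lambda+s_0^{-1/2}.
\end{equation}
\end{proposition}

The proof uses two lemmas. The first says that a large value of $|z|$ can only be acquired very close to the origin.

\begin{lemma}\label{le:escape}
Consider an admissible characteristic with $|z(1)|\le\Lambda$. Let $s_1\in[s_0,1]$ and $Z=|z(s_1)|$, and assume that
$$Z\ge2\Lambda,\qquad Z^3s_1\ge1,\qquad Z^{-2}\le|q(s_1)|\le5Zs_1.$$
Then there is a first time $s_3\in[s_1,1]$ at which $|q|=Z^{-2}$, and
$$s_3\le RZ^{-2},\qquad\int_{s_1}^{s_3}|G(s,q(s))|\,ds\le\frac Z4.$$
\end{lemma}

\begin{proof}
Let $I\subset[s_1,1]$ be a compact interval starting at $s_1$, on which $|q|\ge Z^{-2}$ and $\int_I|G|\le Z/4$. We improve the second bound. By Lemma \ref{le:jump}, for $\sigma\le s$ in $I$,
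$$|z(s)|\ge|z(\sigma)|-Z/4.$$
Hence $|z(s)|\ge3Z/4$ and $|z(\sigma)|\le\frac43|z(s)|$, which gives $|q(s)|\le7s|z(s)|$. Using $1/s\le Z^3$, we obtain
$$|q||G|\le\eta\Big(\frac1{|q|}+\frac{|q|^{1/2}}s\Big)\le\eta\Big(Z^2+(7|z|Z^3)^{1/2}\Big)\le C\eta|z|^2.$$
For small $\eta$, it follows that $(|q|^2)''=2|z|^2+2q\cdot G\ge Z^2$ between reflections. The jumps of $(|q|^2)'=2q\cdot z$ are non-negative, so this inequality holds on $I$ in the sense of distributions. If $s_*$ minimises $|q|$ on $I$, then
$$|q(s)|^2\ge Z^{-4}+\tfrac12Z^2(s-s_*)^2.$$
Therefore, with absolute constants,
$$\int_I\frac{ds}{|q|^2}\le CZ,\qquad\int_I\frac{ds}{s|q|^{1/2}}\le\frac C{Z^{1/2}}\int_{s_1}^\infty\frac{ds}{s|s-s_*|^{1/2}}\le\frac C{(Zs_1)^{1/2}}\le CZ.$$
Thus $\int_I|G|\le C\eta Z\le Z/8$. By continuity, this bound persists as long as $|q|\ge Z^{-2}$. That cannot last until $s=1$, since we would get $|z(1)|\ge3Z/4>\Lambda$. So $s_3$ exists, and \eqref{obst} gives $s_3/R\le Z^{-2}$.
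\end{proof}

The second lemma compares two characteristics which start at the same point and reach the same small ball. It rests on the following inequality. Let $\xi$ be a curve on $[s_0,s_2]$ with $\xi(s_0)=0$, and let $\theta=s_2-s_0$. Then
\begin{equation}\label{green}
|\xi'(s_0)|\le D:=\sup_{s_0<s\le s_2}\frac{|\xi(s)|}{s-s_0}\le\frac1\theta\Big(|\xi(s_2)|+\int_{s_0}^{s_2}(s_2-\sigma)|\xi''(\sigma)|\,d\sigma\Big).
\end{equation}
Indeed, the Dirichlet Green function of $[s_0,s_2]$ at $(s,\sigma)$ is at most $(s-s_0)(s_2-\sigma)/\theta$.

\begin{lemma}\label{le:two}
Let $r,W>0$. Let $q,\tilde q$ solve $q''=G$ on $[s_0,s_2]$ without reflection, with $G$ satisfying \eqref{hyp} there. Assume that $q(s_0)=\tilde q(s_0)$ and
$$|q(s_2)-\tilde q(s_2)|\lesssim r,\qquad|q(s)|,\,|\tilde q(s)|\gtrsim d(s):=r+W(s_2-s).$$
Then, with $\theta=s_2-s_0$,
$$|z(s_0)-\tilde z(s_0)|\lesssim\frac1\theta\Big(r+\frac1{W^2}\log\Big(2+\frac{W\theta}r\Big)\Big).$$
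\end{lemma}

\begin{proof}
Apply \eqref{green} to $\xi=q-\tilde q$. We bound the two values of $H$ separately and use the H\"older estimate for $F$. This gives
$$|\xi''(s)|\lesssim\frac1{d^2}+\frac{(D(s-s_0))^{1/2}}{s\,d}.$$
Since $s_2-s\le d/W$ and $s\ge s-s_0$, we find
$$D\theta\lesssim r+W^{-2}\log(1+W\theta/r)+W^{-1}(D\theta)^{1/2}.$$
The lemma follows from Young's inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:main}]
Set
$$\ell=|q_0|,\qquad Z_0=100R\,(\Lambda+\ell^{-1/2}),\qquad\tau_0=\ell/Z_0.$$
By \eqref{obst}, we have $Z_0\lesssim\Lambda+s_0^{-1/2}$. We only consider characteristics with $z_0\in\Sigma_\Lambda(s_0,q_0)$.

\smallskip
\emph{Step 1: points near the obstacle.} Suppose that $\ell\le4Rs_0$. If $|z_0|\ge Z_0$, then Lemma \ref{le:escape} applies with $s_1=s_0$ and gives $s_0\le RZ_0^{-2}<s_0$, which is absurd. Hence $\Sigma_\Lambda\subset B(0,Z_0)$. Since $\ell\le4R$, both \eqref{vol} and \eqref{supp} follow.

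\smallskip
\emph{Step 2: the exit time.} From now on, $\ell>4Rs_0$. We continue the characteristics to $s>1$ as straight lines, that is, with $G=0$ and no obstacle. Let $s_0+\tau\le\infty$ be the first time at which $|q-q_0|=\ell/2$, and let $\bar\tau=\min(\tau,\tau_0)$. For $s\le s_0+\tau_0$ we have $Rs<\ell/2$, so there is no reflection on $[s_0,s_0+\bar\tau]$. On this interval, $|G|\le4\eta\ell^{-2}+2\eta\ell^{-1/2}/s$. Since $\tau_0\le\min(\ell,\ell^{3/2})$, we get
\begin{equation}\label{taylor}
\Big|z(s_0+\bar\tau)-\frac{q(s_0+\bar\tau)-q_0}{\bar\tau}\Big|\le\frac1{\bar\tau}\int_{s_0}^{s_0+\bar\tau}(s-s_0)|G|\,ds\le\ell^{-1/2}
\end{equation}
and
\begin{equation}\label{drift}
|z_0-z(s_0+\bar\tau)|\lesssim\ell^{-1/2}\log(2+\ell/s_0)\lesssim s_0^{-1/2}.
\end{equation}
We call the characteristic \emph{slow} if $\tau\ge\tau_0$ and \emph{fast} otherwise.

\smallskip
\emph{Step 3: slow characteristics.} Lemma \ref{le:two}, with $r=\ell$, $W=Z_0$ and $\theta=\tau_0$, shows that their values of $z_0$ form a set of diameter $\lesssim Z_0$. Its measure is thus $\lesssim\Lambda^3+\ell^{-3/2}$. By \eqref{taylor} and \eqref{drift}, $|z_0|\lesssim Z_0+s_0^{-1/2}$. Finally, if $\ell>200R\Lambda$, then $\tau_0>1$. A slow characteristic would then satisfy $|q(1)|\ge\ell/2>\Lambda$, so there is none. This proves \eqref{supp} in the slow case.

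\smallskip
\emph{Step 4: fast characteristics hit a small ball.} Fix $W=2^jZ_0$ with $j\ge0$, and consider the characteristics with $W<\ell/\tau\le2W$. Let $s_1=s_0+\tau$ and $Z=|z(s_1)|$. By \eqref{taylor},
$$\frac W3\le\frac\ell{3\tau}\le Z\le\frac\ell\tau\le2W.$$
In particular $Z\ge2\Lambda$, so $s_1<1$. We also have $Zs_1\ge\ell/3$, $Z^2\ell\ge1000$ and $\ell/2\le|q(s_1)|\le3\ell/2$. Hence Lemma \ref{le:escape} applies, and
$$s_0+\frac\ell{2W}\le s_3\le\frac{9R}{W^2}.$$
This gives $\ell\le1$ and $W\lesssim s_0^{-1/2}$. With \eqref{drift}, it completes the proof of \eqref{supp}.

Set $r=9R^2W^{-2}$, so that $Z^{-2}\le r\le\ell/1000$. Let $s_2\in(s_1,s_3]$ be the first time at which $|q|=r$. For $s\le s_3$, the obstacle lies in $B(0,r)$. Thus there is no reflection on $[s_0,s_2]$, and Lemma \ref{le:escape} gives $|z-z(s_1)|\le Z/4$ on $[s_1,s_2]$. Consequently
\begin{equation}\label{straight}
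\tfrac14W|s-\sigma|\le|q(s)-q(\sigma)|\le3W|s-\sigma|,\qquad s,\sigma\in[s_1,s_2].
\end{equation}
It follows that
$$s_2-s_1\ge\frac rW,\qquad\frac\ell{2W}\le s_2-s_0\le\frac{9\ell}W.$$
Using \eqref{straight} and $|q|\ge r$ on $[s_1,s_2]$, and $|q|\ge\ell/2$ on $[s_0,s_1]$, we also get
$$|q(s)|\gtrsim r+W(s_2-s),\qquad s\in[s_0,s_2].$$

\smallskip
\emph{Step 5: counting the fast characteristics.} Divide the possible values of $s_2$ into intervals of length $r/W$. We need $\lesssim\ell/r\lesssim\ell W^2$ of them. Consider two characteristics whose hitting times $s_2\le\tilde s_2$ lie in the same interval. By \eqref{straight}, $|\tilde q(s_2)|\le4r$. Lemma \ref{le:two} therefore applies on $[s_0,s_2]$, with $\theta\approx\ell/W$ and $r\approx W^{-2}$, and gives
$$|z_0-\tilde z_0|\lesssim\frac{\log(2+\ell W^2)}{\ell W}.$$
The values of $z_0$ corresponding to $W$ thus have measure at most a constant times
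$$\ell W^2\Big(\frac{\log(2+\ell W^2)}{\ell W}\Big)^3=\ell^{-3/2}\,\frac{\log^3(2+\ell W^2)}{(\ell W^2)^{1/2}}.$$
Since $\ell W^2\ge4^j$, the sum over $j$ is $\lesssim\ell^{-3/2}$. This proves \eqref{vol}.
\end{proof}

\begin{corollary}[Decay of velocity averages]\label{co:decay}
If \eqref{data} and \eqref{hyp} hold, then for $s_0\le s\le1$,
\begin{equation}\label{nb}
n(s,q)\lesssim\epsilon\,b(q),\qquad b(q):=|q|^{-3/2}(1+|q|)^{-5/2},
\end{equation}
and
\begin{equation}\label{current}
\int|z|f\,dz\lesssim\epsilon\,s^{-1/2}|q|^{-3/2}.
\end{equation}
\end{corollary}

\begin{proof}
Sort the characteristics by the smallest $\Lambda\in\{1,2,4,\dots\}$ with $|q(1)|,|z(1)|\le\Lambda$. On each class $f\lesssim\epsilon\Lambda^{-7}$. By Proposition \ref{pr:main},
$$n(s,q)\lesssim\epsilon\sum_{\Lambda\gtrsim1+|q|}\Lambda^{-7}\big(\Lambda^3+|q|^{-3/2}\big)\lesssim\epsilon\,b(q).$$
For \eqref{current}, insert the bound $|z|\lesssim\Lambda s^{-1/2}$ in the sum.
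\end{proof}

\section{Small data solutions of the Vlasov-Poisson system}\label{se:small}

\subsection{The norms}
We measure the rescaled density by
$$M(s):=\frac1{4\pi}\int\frac{n(s,q)}{|q|}\,dq,\qquad\mathcal N(s):=M(s)+\sup_{\ell>0}\ \ell\,\|n(s)\|_{L^6(\ell\le|q|\le2\ell)}.$$
Both quantities are finite for $n=b$. Note that $U(t,0)=M(s)/t$, so $M$ determines the charge induced on a conductor. The second term will give the H\"older bound in \eqref{hyp}.

\subsection{The main results}\label{se:main}

\begin{theorem}\label{th:main}
Assume \eqref{geo} and \eqref{data}, with $\epsilon_0$ small depending on $K$. Then \eqref{vp1}-\eqref{vp4} has a global solution. Every global solution satisfies the following.
\begin{enumerate}
\item \emph{Space and time decay.}
$$\rho(t,x)\lesssim\frac{\epsilon\,t}{|x|^{3/2}(t+|x|)^{5/2}},\qquad|\nabla\phi(t,x)|\lesssim\frac\epsilon{t|x|^2}+\frac\epsilon{|x|^{1/2}(t+|x|)^{3/2}}.$$
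\item \emph{Improved decay in case (N).}
$$\rho(t,x)\lesssim\frac{\epsilon\,t}{(t+|x|)^4}\log^3\Big(2+\frac t{|x|}\Big),\qquad|\nabla\phi(t,x)|\lesssim\frac\epsilon{(t+|x|)^2}.$$
\item \emph{Modified scattering.} There is $f_\infty\in L^1\cap L^\infty(\R^3\times\R^3)$ such that, with
$$n_\infty(v)=\int f_\infty(x,v)\,dx,\qquad F_\infty=\frac\mu{4\pi}\frac v{|v|^3}*n_\infty,$$
we have, as $t\to\infty$ and for all $1\le p<\infty$,
$$f\big(t,x+tv-\log t\,F_\infty(v),v\big)\longrightarrow f_\infty(x,v)\quad\text{in }L^p(\R^3\times\R^3).$$
\item \emph{Asymptotics of the field in case (D).} With $M_\infty=\frac1{4\pi}\int|v|^{-1}n_\infty\,dv$,
$$\|t\nabla\phi(t)+M_\infty\nabla h\|_{L^\infty(\Omega)}\lesssim\epsilon\,t^{-1/16}.$$
\end{enumerate}
\end{theorem}

The next theorem shows that the factor $(t|x|)^{-3/2}$ in the first estimate is optimal for every star-shaped obstacle.

\begin{theorem}\label{th:refl}
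Let $a=1$ and $\mu=1$ in case (D), and let $0<\kappa<1$. In addition to the assumptions of Theorem \ref{th:main}, suppose that
$$f_0(x,v)\ge\kappa\epsilon\qquad\text{whenever }\mathrm{dist}(x,K)\le\kappa\text{ and }|v|\le\kappa,$$
and that $\epsilon$ is small depending on $K$ and $\kappa$. Then $M_\infty>0$, and for every $\delta>0$, all large $t$ and almost every $x\in\Omega$,
$$t^{3/2}\rho(t,x)\ge\frac{4\pi}3\kappa\epsilon\,\big(2M_\infty(h(x)-\delta)_+\big)^{3/2}.$$
\end{theorem}

The rate $t^{-3}$ fails even when the obstacle absorbs every particle that touches it.

\begin{theorem}\label{th:abs}
Let $\mu=1$ in case (D), with any $a\in[0,1]$. In addition to the assumptions of Theorem \ref{th:main}, suppose that $f_0$ has a positive lower bound on every bounded subset of $\Omega\times\R^3$. Then $M_\infty>0$ and
$$\limsup_{t\to\infty}\ t^{5/2}\|\rho(t)\|_{L^\infty}>0.$$
\end{theorem}

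\section{Proof of global existence and decay}\label{se:proof}

\subsection{Estimates on the field}

\begin{lemma}\label{le:field}
The fields \eqref{split} satisfy \eqref{hyp} at time $s$, with $\eta$ replaced by $C\mathcal N(s)$. In case (D), we have moreover
\begin{equation}\label{mono}
\big|\nabla\psi+t^{-1}M(s)\nabla h\big|\lesssim\mathcal N(s)\,t^{-3/2}|x|^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
Split $n$ along the shells $2^j\le|q|<2^{j+1}$. By H\"older's inequality, the $j$-th shell has mass $\lesssim\mathcal N2^{3j/2}$. Consider points with $\ell/2\le|q|\le2\ell$. A shell with $2^j\notin[\ell/8,8\ell]$ contributes
$$\lesssim\mathcal N\,2^{3j/2}\max(2^j,\ell)^{-2-k}$$
to $|\nabla^kF|$, for $k=0,1$. These bounds sum to $C\mathcal N\ell^{-1/2-k}$. The other shells have $L^6$ norm $\lesssim\mathcal N/\ell$. They contribute $\lesssim\mathcal N\ell^{-1/2}$ to $|F|$ by H\"older's inequality, and $\lesssim\mathcal N/\ell$ to the $C^{1/2}$ seminorm of $F$ by the Calder\'on-Zygmund and Morrey inequalities. This proves the bound on $|F|$, and the H\"older bound when $|q-\tilde q|\le\frac12\min(|q|,|\tilde q|)$. For other pairs, the H\"older bound follows from the bound on $|F|$.

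Since $\nabla U(t,x)=-\mu t^{-2}F(s,x/t)$, we deduce that
$$\|U-U(t,0)\|_{C^{1,1/2}(1/R\le|x|\le R)}\lesssim\mathcal N\,t^{-3/2}.$$
In case (D), we apply \eqref{schauder} to $\psi+U(t,0)h$ and obtain \eqref{mono}. In case (N), \eqref{schauder} gives $|\nabla\psi|\lesssim\mathcal Nt^{-3/2}|x|^{-2}$. In both cases $|\nabla\psi|\lesssim\mathcal Nt^{-1}|x|^{-2}$, which is the bound on $H$.
\end{proof}

We fix $\eta_1>0$, depending only on $K$, such that $\mathcal N\le\eta_1$ implies \eqref{hyp}.

\subsection{The bootstrap argument}
Let $f$ be any solution. On a compact time interval its field is bounded, so \eqref{rep} gives $f\le C(1+|x|+|v|)^{-7}$ and $\rho\le C|x|^{-4}$ there. Since $\rho$ is continuous in time with values in $L^1$, the function $\mathcal N$ is continuous. Moreover $\mathcal N(1)\lesssim\epsilon$.

Assume that $\mathcal N\le\eta_1$ on $[s_0,1]$. Then Corollary \ref{co:decay} gives $n\lesssim\epsilon b$ on $[s_0,1]$, so that $\mathcal N\le C\epsilon\le\eta_1/2$. By continuity, \eqref{hyp}, \eqref{nb} and $\mathcal N\lesssim\epsilon$ hold on the whole interval of existence.

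The bound \eqref{nb} is the density estimate in part 1 of Theorem \ref{th:main}. It implies $|F|\lesssim\epsilon|q|^{-2}$ for $|q|\ge1$. Together with Lemma \ref{le:field}, this gives the estimate on $\nabla\phi$.

\subsection{Existence of a global solution}
Choose $\eta_2>0$ such that $0\le n\le\eta_2b$ implies $\mathcal N\le\eta_1$. The set
$$\mathcal B=\big\{\rho\in L^\infty([1,\infty)\times\Omega)\ :\ 0\le\rho\le\eta_2t^{-3}b(x/t)\big\}$$
is convex, and it is compact and metrisable in the weak-$*$ topology. Given $\rho\in\mathcal B$, solve \eqref{vp2}, \eqref{vp4}, define $f$ by \eqref{rep} and let $\mathcal T\rho=\int f\,dv$. By Corollary \ref{co:decay}, $\mathcal T$ maps $\mathcal B$ to itself for small $\epsilon$.

Suppose that $\rho_k\to\rho$ in $\mathcal B$, and let $I$ be a bounded interval. The functions $\int_I\rho_k\,dt$ converge weakly and are bounded by $C|x|^{-4}$. Their Newtonian potentials therefore converge in $C^{1,1/2}_{loc}$. By \eqref{schauder}, the fields converge in the sense of Lemma \ref{le:flow}. Hence $\mathcal T\rho_k(t)\to\mathcal T\rho(t)$ in $L^1$ for each $t$, and $\mathcal T$ is continuous. The Schauder-Tychonoff theorem provides a fixed point, which is a global solution.

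\subsection{Improved decay for an insulator}
In case (N), we run a second bootstrap with the continuous function
$$\mathcal N_1(s)=\|n(s)\|_{L^1}+\|n(s)\|_{L^6}.$$
We have $\|F(s)\|_{C^{1/2}(\R^3)}\lesssim\mathcal N_1$. By \eqref{schauder}, $|\nabla\psi|\lesssim\mathcal N_1t^{-2}|x|^{-2}$, that is, $|H|\lesssim\mathcal N_1s|q|^{-2}$. Assume that $\mathcal N_1$ is at most a small constant on $[s_0,1]$. Then $|G|\le1/s$ by \eqref{obst}. By Lemma \ref{le:jump}, the characteristics defining $\Sigma_\Lambda(s_0,q_0)$ satisfy
\begin{equation}\label{logz}
|z(s)|\le\Lambda+\log(1/s).
\end{equation}

Let $\ell=|q_0|\le1$, $\Lambda_1=\Lambda+\log(2/\ell)$ and $\sigma=c\ell/\Lambda_1$, with $c$ small. We claim that $\Sigma_\Lambda$ has diameter $\lesssim\Lambda_1$. If $s_0\ge\sigma/2$, this follows from \eqref{logz}. Otherwise, \eqref{logz} gives on $[s_0,\sigma]$
$$|q-q_0|\le\sigma\big(\Lambda+1+\log(1/\sigma)\big)\le\ell/2.$$
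Since $R\sigma<\ell/2$, there is no reflection on this interval. The difference $\xi$ of two such characteristics satisfies $|\xi''|\lesssim s\ell^{-2}+|\xi|^{1/2}/s$. Then \eqref{green} yields $D\lesssim\ell/\sigma+1+(D\sigma)^{1/2}$, so $D\lesssim\Lambda_1$, as claimed.

Summing over $\Lambda$ as in Corollary \ref{co:decay}, and using \eqref{nb} for $|q|\ge1$, we find
$$n\lesssim\epsilon\,(1+|q|)^{-4}\log^3(2+1/|q|).$$
Thus $\mathcal N_1\lesssim\epsilon$, which closes the bootstrap. We conclude that $|F|\lesssim\epsilon(1+|q|)^{-2}$ and $|\nabla\psi|\lesssim\epsilon t^{-2}|x|^{-2}$. This proves part 2 of Theorem \ref{th:main}.

\section{Proof of modified scattering}\label{se:scat}

\subsection{Convergence of the density and of the field}
For small $\sigma>0$, let
$$O_\sigma=\big\{(q,z)\ :\ \sigma^{1/4}<|q|<C_1\sigma^{-1/2},\ |z|<C_1\sigma^{-1/2}\big\}.$$
If $C_1$ is large, the mass outside $O_\sigma$ at time $s=\sigma$ is $\lesssim\epsilon\sigma^{3/8}$. Indeed, the region $|q|\le\sigma^{1/4}$ has mass $\lesssim\epsilon\sigma^{3/8}$ by \eqref{nb}. By \eqref{supp}, the rest comes from initial points with $\max(|q|,|z|)>\sigma^{-1/2}$, whose mass is $\lesssim\epsilon\sigma^{1/2}$.

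Follow a characteristic from $O_\sigma$ towards $s=0$. As long as $|q|\ge\sigma^{1/4}/2$, it does not meet the obstacle, and $|G|\lesssim\sigma^{-1/2}+\sigma^{-1/8}/s$. Hence
\begin{equation}\label{far}
|z(s)|\lesssim\sigma^{-1/2}\big(1+\log(\sigma/s)\big),\qquad|q(s)-q(\sigma)|\lesssim\sigma^{1/2}.
\end{equation}
For small $\sigma$, these bounds therefore hold for all $0<s\le\sigma$. It follows that for any bounded Lipschitz function $g$,
$$\Big|\int g\,\big(n(s)-n(\sigma)\big)\,dq\Big|\lesssim\epsilon\,\sigma^{3/8}\|g\|_{W^{1,\infty}},\qquad0<s\le\sigma.$$
Thus $n(s)$ converges weakly, at this rate, to some $n_\infty\lesssim\epsilon b$. We define $F_\infty$ and $M_\infty$ from $n_\infty$ as in Theorem \ref{th:main}.

Replace $|q|$ by $\max(|q|,\delta)$ in the denominators of the kernels $1/|q|$ and $q/|q|^3$, and estimate the errors by \eqref{nb}. This gives
$$|M-M_\infty|\lesssim\epsilon(\delta^{1/2}+\delta^{-2}s^{3/8}),\qquad|F-F_\infty|\le C_\ell\,\epsilon(\delta+\delta^{-3}s^{3/8})\quad\text{on }|q|\ge\ell.$$
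Optimising in $\delta$, we obtain with $\beta=1/16$
\begin{equation}\label{conv}
|M(s)-M_\infty|\lesssim\epsilon s^\beta,\qquad\sup_{|q|\ge\ell}|F(s,q)-F_\infty(q)|\le C_\ell\,\epsilon s^\beta.
\end{equation}
Part 4 of Theorem \ref{th:main} follows from \eqref{conv}, \eqref{mono} and the bound $|\nabla U|\lesssim\epsilon t^{-3/2}$ in $\Omega$.

\subsection{Convergence of the distribution function}
Fix a small $\sigma$, on which the constants may now depend. For $s\le\sigma$, define on $O_\sigma$
$$\Psi_s\big(q(\sigma),z(\sigma)\big)=\big(z(s)-\log s\,F_\infty(v(s)),\ v(s)\big),\qquad v=q-sz.$$
This map is continuous, injective and measure preserving. By \eqref{far}, $q(s)$ and $v(s)$ converge to a common limit $q_\infty\ne0$, with error $O(s\log(1/s))$. By \eqref{hyp} and \eqref{conv},
$$\big(z-\log s\,F_\infty(q_\infty)\big)'=\frac{F(s,q(s))-F_\infty(q_\infty)}s+H=O(s^{\beta-1}).$$
Since $F_\infty$ is H\"older continuous away from the origin, $\Psi_s$ converges uniformly to a continuous map $\Psi_0$.

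We claim that $\Psi_0$ is injective. If two characteristics have the same image, then $D(s)=\sup_{(0,s]}|z-\tilde z|$ tends to $0$ with $s$, and $|q-\tilde q|\le sD$. Near $q_\infty$, the density $n$ is bounded, so $F$ is log-Lipschitz uniformly in $s$. The field $H$ is bounded and harmonic there, hence uniformly Lipschitz. For small $s$, we get
$$D(s)\le C\int_0^s\log(1/u)\,D(u)\log(1/D(u))\,du.$$
Osgood's lemma gives $D=0$ for small $s$, so the characteristics coincide.

Let $p\in O_\sigma$, and let $B$ be a small ball centred at $p$. A continuous injective map has degree $\pm1$ at the points of its image, and the degree is stable under uniform convergence. Hence $\Psi_0(p)\in\Psi_s(B)$ for small $s$. It follows that for $\varphi\in C_c(O_\sigma)$, the function $\varphi\circ\Psi_s^{-1}$, extended by zero, converges to $\varphi(p)$ at the point $\Psi_0(p)$. It converges to $0$ outside $\Psi_0(\mathrm{supp}\,\varphi)$. By dominated convergence, it converges in $L^1$. The maps $\varphi\mapsto\varphi\circ\Psi_s^{-1}$ are isometries of $L^1$, so the convergence extends to all $\varphi\in L^1(O_\sigma)$.

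Take for $\varphi$ the restriction to $O_\sigma$ of $f$ at time $s=\sigma$. Then
$$g(t,x,v):=f\big(t,x+tv-\log t\,F_\infty(v),v\big)$$
differs from $\varphi\circ\Psi_s^{-1}$ by at most $C\epsilon\sigma^{3/8}$ in $L^1$, with $C$ independent of $\sigma$. Since $\sigma$ is arbitrary, $g(t)$ converges in $L^1$ to some $f_\infty$. As $0\le g\le\epsilon$, it converges in $L^p$ for all finite $p$. Finally, $\int f_\infty dx=n_\infty$, because $v-q\to0$ along the characteristics from $O_\sigma$. This completes the proof of Theorem \ref{th:main}.

\section{Proof of the lower bounds}\label{se:low}

\subsection{The reflecting conductor}
We prove Theorem \ref{th:refl} by showing that every particle which is bound at a late time was initially close to the obstacle and almost at rest. Constants may depend on $K$ and $\kappa$, but not on $\epsilon$. A dot denotes $d/dt$.

\smallskip
\emph{Step 1: a slowly varying charge.} No mass is lost, and by \eqref{supp} a mass $\gtrsim\epsilon$ remains in $|q|\lesssim1$. Hence $M\approx\epsilon$ and $M_\infty>0$. For $\lambda\ge1$, set
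$$m(t)=\frac1{4\pi}\int\frac{n(s,q)}{|q|+\lambda s}\,dq.$$
By \eqref{nb}, $|M-m|\lesssim\epsilon(\lambda s)^{1/2}$. Differentiating along the characteristics and using \eqref{current}, we find
$$t|\dot m|\lesssim\epsilon s\,(s^{-1/2}+\lambda)\int\frac{dq}{|q|^{3/2}(|q|+\lambda s)^2}\lesssim\epsilon\big(\lambda^{-1/2}+(\lambda s)^{1/2}\big).$$
We fix $\lambda$ and then $T_0$, both independent of $\epsilon$, so that $m\approx\epsilon$ and $t|\dot m|\le m/4$ for $t\ge T_0$. By Lemma \ref{le:field},
$$E=\frac mt\nabla h+E_1,\qquad|E_1|\lesssim\epsilon\,t^{-3/2}|x|^{-1/2}.$$

\smallskip
\emph{Step 2: a modified energy.} Let $k=t|v|^2/(2m)$. The rescaled energy $k-h$ is continuous at reflections. For $t\ge T_0$, it satisfies
$$t\frac d{dt}(k-h)=\Big(1-\frac{t\dot m}m\Big)k+\frac{t^2}m\,v\cdot E_1\ge\frac34k-C(\epsilon kh)^{1/2}\ge\frac k2-C\epsilon h.$$
We correct the last term with a virial. Choose $0<\alpha\le1/6$ such that $h(x)\ge1-4\alpha$ implies $\mathrm{dist}(x,K)\le\kappa/2$. Let $0\le\chi\le1$ be smooth, zero near $K$ and equal to $1$ where $h\le1-\alpha$.

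The function $-x\cdot\nabla h$ is harmonic. It is non-negative on $\partial\Omega$, since $K$ is star-shaped, and it is asymptotic to $c_K/|x|$. It is therefore positive in $\Omega$, and $-x\cdot\nabla h\gtrsim h$ on the support of $\chi$. This gives
$$-t\frac d{dt}(\chi\,x\cdot v)\ge\epsilon\big(c\chi h-Ck-C(|x|/t)^{1/2}\big).$$
The quantity
$$Y=k-h-\epsilon^{-1/4}\chi\,x\cdot v$$
is continuous at reflections. For small $\epsilon$, it satisfies
$$t\dot Y\ge\frac k4+\epsilon^{3/4}\big(c\chi h-C(|x|/t)^{1/2}\big)-C\epsilon h.$$
If $k-h\ge-1+2\alpha$, then either $\chi=1$ or $k\ge\alpha\ge\alpha h$. In both cases, for small $\epsilon$ and a smaller $c$,
$$t\dot Y\ge\epsilon^{3/4}\big(ch-C(|x|/t)^{1/2}\big).$$

\smallskip
\emph{Step 3: following bound particles backwards.} Let $0<\delta\le\alpha$. On the set $k-h\le-\delta$, we have $k\le1$, $h\ge\delta$ and $|x|\lesssim1/\delta$. Hence there are times $T_\delta\ge T_\alpha\ge T_0$, independent of $\epsilon$, such that on this set and for $t\ge T_\delta$,
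$$|Y-(k-h)|\le\frac\delta4,\qquad\qquad Y\ge-1+3\alpha\ \Longrightarrow\ t\dot Y\ge\frac c2\epsilon^{3/4}\delta.$$
Consider a regular characteristic with $k-h\le-2\delta$ at time $t$. For $T_\delta\le\tau\le t$, we claim that
\begin{equation}\label{back}
Y(\tau)\le\max\Big(-1+3\alpha,\ Y(t)-\frac c2\epsilon^{3/4}\delta\log\frac t\tau\Big).
\end{equation}
This holds as long as $k-h\le-\delta$. The right-hand side is at most $-7\delta/4$, so $k-h\le-3\delta/2$ during that time, and the claim follows by continuity.

For $t$ large, depending only on $\epsilon$ and $\delta$, we obtain $Y(T_\delta)\le-1+3\alpha$. In particular $k-h\le-2\alpha$ at time $T_\delta$. Applying \eqref{back} again, with $\delta=\alpha$, gives $Y(T_\alpha)\le-1+3\alpha$. At time $T_\alpha$ we thus have $h\ge1-4\alpha$ and $k\le1$, so $\mathrm{dist}(x,K)\le\kappa/2$ and $|v|\lesssim\epsilon^{1/2}$.

Since $|E|\lesssim\epsilon$ and $T_\alpha$ is independent of $\epsilon$, the characteristic starts in the set where $f_0\ge\kappa\epsilon$, provided $\epsilon$ is small. Therefore $f(t,x,v)\ge\kappa\epsilon$ almost everywhere on the set
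$$|v|^2\le\frac{2m(t)}t\big(h(x)-2\delta\big).$$
We integrate in $v$. Since $m(t)\to M_\infty$ and $\delta$ is arbitrary, Theorem \ref{th:refl} follows.

\subsection{The general conductor}
We prove Theorem \ref{th:abs} by counting particles which fall towards the obstacle on almost parabolic orbits and have not yet touched it.

By \eqref{hyp}, a characteristic with $|q(1)|\ge4R$ and $|z(1)|\le1$ satisfies $|z|\le1+2\eta\log(1/s)$ and $|q(s)-q(1)|<2$ for all $s$. It never meets the obstacle, so $n_\infty\ne0$. Thus $\gamma:=c_KM_\infty$ is positive, and $\gamma\le1$ for small $\epsilon$.

Assume for contradiction that $t^{5/2}\|\rho(t)\|_{L^\infty}\to0$. From now on, implicit constants may depend on the solution, but not on the parameters $\delta$ and $s_0$ below. We have $n\lesssim\min(s^{-1/2},b)$. The rearrangement inequality, and the Calder\'on-Zygmund and Morrey inequalities in $L^{12}$, give
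\begin{equation}\label{Fb}
|F|\lesssim s^{-1/6},\qquad|F(s,q)-F(s,\tilde q)|\lesssim s^{-1/2}|q-\tilde q|^{3/4}.
\end{equation}
By \eqref{cap}, \eqref{mono}, \eqref{conv} and the gradient estimate for harmonic functions, we have for $|q|\ge2Rs$
\begin{equation}\label{Hb}
H=-\gamma\frac q{|q|^3}+H_1,\qquad|H_1|+|q||\nabla H_1|\lesssim\Big(s^\beta+\frac s{|q|}\Big)\frac1{|q|^2}.
\end{equation}

Let $\delta$ be small, and let $s_0$ be small depending on $\delta$. Fix $q_0=r_0\omega_0$ with $|\omega_0|=1$ and $s_0/\delta\le r_0\le2s_0/\delta$. Consider
$$z_0=u\,\omega_0+w,\qquad u>0,\quad w\perp\omega_0,\quad|w|\le\delta r_0^{-1/2}.$$
For $r_0\le r\le\delta$, set $e(r)=r^\beta+\delta(r_0/r)^{1/2}$. Then
\begin{equation}\label{esmall}
\sup e+\int_{r_0}^\delta e(r)\frac{dr}r\lesssim\delta^\beta.
\end{equation}

\smallskip
\emph{Step 1: one orbit for each $w$.} Along the characteristic through $(s_0,q_0,z_0)$, let $r=|q|$ and
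$$y=r\Big(r'^2-\frac{2\gamma}r-\frac1\delta\Big).$$
As long as $|y|\le\gamma$ and $r\le\delta$, we have $\gamma/r\le r'^2\le4/r$. Since $s_0\ge r_0^{3/2}$ for small $s_0$, this gives
\begin{equation}\label{sr}
\tfrac13r^{3/2}\le s\lesssim\delta r_0+r^{3/2}.
\end{equation}
In particular $s<1$ and $r\ge4Rs$. By \eqref{Fb} and \eqref{Hb},
$$\Big|G+\gamma\frac q{r^3}\Big|\lesssim\frac{r^\beta+\delta r_0/r}{r^2}.$$
Integrating $(q\times z)'=q\times G$, we obtain $|q\times z|\lesssim e\,r^{1/2}$. Hence $r''=-\gamma r^{-2}+O(e\,r^{-2})$, that is,
\begin{equation}\label{yeq}
r\frac{dy}{dr}=y+O(e).
\end{equation}

We now use a shooting argument. Vary $u$ so that $y(r_0)$ runs through $[-\gamma,\gamma]$, and record the value of $y$ at the first time when $|y|=\gamma$ or $r=\delta$. By \eqref{yeq} and \eqref{esmall}, $y$ crosses $\pm\gamma$ transversally and outwards. The recorded value is therefore continuous in $u$, and it equals $\pm\gamma$ at the two ends of the range. So for some $u=u(w)$, the orbit reaches $r=\delta$ with $y=0$, at a time $s_1$. Integrating \eqref{yeq} from $r=\delta$, we find $|y|\lesssim e$ along this orbit. Thus
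\begin{equation}\label{rate}
\frac{r'}r\ge(1-Ce)\,\zeta,\qquad\zeta:=\sqrt{2\gamma}\,r^{-3/2}.
\end{equation}

\smallskip
\emph{Step 2: neighbouring orbits.} Keep $w$ fixed, and take any $u$ with $|u-u(w)|\le r_0^{1/2}/2$. Let $\xi$ be the difference between the new orbit and that of Step 1, to which $r$ still refers. Set
$$X=r^{-1/2}\big(|\xi'|+\tfrac12\zeta|\xi|\big),$$
so that $X(s_0)\le1/2$. As long as $X\le1$, we have $|\xi|\lesssim r^2$. The differential of $\gamma q/|q|^3$ has norm $2\gamma/|q|^3$. By \eqref{Fb}, \eqref{Hb} and \eqref{sr},
$$|\xi''|\le\zeta^2|\xi|+\frac{Ce}{r^3}|\xi|+Cs^{-3/2}|\xi|^{3/4}\le\zeta^2|\xi|+\frac{Ce}r.$$
Using $\zeta'=-\frac32\zeta r'/r$ and \eqref{rate}, we get
$$r^{1/2}X'\le\Big(\zeta-\frac{r'}r\Big)\big(\zeta|\xi|+\tfrac12|\xi'|\big)+\frac{Ce}r\lesssim\frac er.$$
Hence $dX/dr\lesssim e/r$. By \eqref{esmall}, $X\le1$ up to the time $s_1$.

Let $\omega_1$ be the direction of the position of the orbit of Step 1 at time $s_1$. At that time, the new orbit satisfies
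$$q\cdot\omega_1\ge\tfrac12\delta,\qquad z\cdot\omega_1\ge\tfrac34\delta^{-1/2},\qquad|q|+|z|\lesssim\delta^{-1/2},$$
and we have $\frac13\delta^{3/2}\le s_1\lesssim\delta^{3/2}$.

\smallskip
\emph{Step 3: reaching the initial time.} For $s\ge s_1$, let $p=\delta+\delta^{-1/2}(s-s_1)$, so that $s\ge\delta^{1/2}p/3$. As long as $z\cdot\omega_1\ge\frac12\delta^{-1/2}$, we have $|q|\ge p/2>Rs$, and there is no reflection. Moreover, by \eqref{hyp},
$$\int|G|\,ds\le5\eta\int_\delta^\infty\big(\delta^{1/2}p^{-2}+p^{-3/2}\big)\,dp=15\eta\,\delta^{-1/2}.$$
Since $\eta$ is small, the lower bound on $z\cdot\omega_1$ persists. The orbit therefore reaches $s=1$ without reflection, in a bounded set which does not depend on $s_0$, $q_0$, $w$ or $u$. On this set, $f_0\ge c_\delta>0$.

We have found, for each $w$ in a disc of radius $\delta r_0^{-1/2}$, an interval of values of $u$ of length $r_0^{1/2}$ on which $f\ge c_\delta$. Therefore
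$$n(s_0,q_0)\ge\pi c_\delta\,\delta^2r_0^{-1/2}\ge c_\delta'\,s_0^{-1/2}.$$
In other words, $\rho(t,x)\ge c'_\delta\,t^{-5/2}$ for all large $t$ and $1/\delta\le|x|\le2/\delta$. This contradicts our assumption and proves Theorem \ref{th:abs}.

\begin{thebibliography}{99}
\bibitem{bd} C. Bardos and P. Degond, Global existence for the Vlasov-Poisson equation in 3 space variables with small initial data, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 2 (1985).
\bibitem{big} L. Bigorgne, Homeomorphic modified wave operators for the Vlasov-Poisson system, arXiv:2606.06488.
\bibitem{cip} C. Cercignani, R. Illner and M. Pulvirenti, \emph{The mathematical theory of dilute gases}, Springer, 1994.
\bibitem{ci} L. Cesbron and M. Iacobelli, Global well-posedness of Vlasov-Poisson-type systems in bounded domains, \emph{Anal. PDE} 16 (2023).
\bibitem{chh} M. Chae, S.-Y. Ha and H. J. Hwang, Dispersion and uniform $L^1$-stability estimates of the Vlasov-Poisson system in a half space, \emph{Commun. Math. Sci.} 7 (2009).
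\bibitem{ck} S.-H. Choi and S. Kwon, Modified scattering for the Vlasov-Poisson system, \emph{Nonlinearity} 29 (2016).
\bibitem{fr} X. Fern\'andez-Real, The Lagrangian structure of the Vlasov-Poisson system in domains with specular reflection, arXiv:1712.01138.
\bibitem{fopw} P. Flynn, Z. Ouyang, B. Pausader and K. Widmayer, Scattering map for the Vlasov-Poisson system, arXiv:2101.01390.
\bibitem{gt} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 1983.
\bibitem{guo} Y. Guo, Regularity for the Vlasov equations in a half space, \emph{Indiana Univ. Math. J.} 43 (1994).
\bibitem{hps} W. Huang, B. Pausader and M. Suzuki, The Vlasov-Poisson system with a perfectly conducting wall: convex domains, arXiv:2412.13434.
\bibitem{hv} H. J. Hwang and J. J. L. Vel\'azquez, Global existence for the Vlasov-Poisson system in bounded domains, \emph{Arch. Ration. Mech. Anal.} 195 (2010).
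\bibitem{ir} R. Illner and G. Rein, Time decay of the solutions of the Vlasov-Poisson system in the plasma physical case, \emph{Math. Methods Appl. Sci.} 19 (1996).
\bibitem{ipww} A. D. Ionescu, B. Pausader, X. Wang and K. Widmayer, On the asymptotic behavior of solutions to the Vlasov-Poisson system, arXiv:2005.03617.
\bibitem{kw} B. Kepka and K. Widmayer, Modified scattering dynamics in the Vlasov-Poisson equation near an attractive point mass, arXiv:2511.04363.
\bibitem{mor} C. S. Morawetz, The decay of solutions of the exterior initial-boundary value problem for the wave equation, \emph{Comm. Pure Appl. Math.} 14 (1961).
\bibitem{pwy} B. Pausader, K. Widmayer and J. Yang, Stability of a point charge for the repulsive Vlasov-Poisson system, arXiv:2207.05644.
\bibitem{per} B. Perthame, Time decay, propagation of low moments and dispersive effects for kinetic equations, \emph{Comm. Partial Differential Equations} 21 (1996).
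\bibitem{yud} V. I. Yudovich, Non-stationary flows of an ideal incompressible fluid, \emph{Zh. Vychisl. Mat. Mat. Fiz.} 3 (1963).
\end{thebibliography}

\end{document}
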